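# On the Capacity of Large-MIMO Block-Fading Channels with Two-Way Interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A base station with $M$ antennas exchanges messages with $K\le M$ single-antenna users over a reciprocal Rayleigh block-fading channel with coherence time $T$. No node knows the fading in advance, and the protocol may be arbitrarily interactive. For half-duplex operation, we determine the region of uplink and downlink sum rates for all $M$, $K$, $T$, and signal-to-noise ratios (SNRs). The gap per user is a universal constant, plus a term of order $T^{-1}\log\log s$, where $s$ is the SNR after beamforming. It follows that no half-duplex protocol exceeds the Zheng–Tse pre-log, and that uplink pilots followed by precoding are optimal for the downlink up to this gap. When both directions carry data, the users can also transmit under one another's pilots without reducing the downlink rate. With a full-duplex base station, the Zheng–Tse limit fails. We determine the downlink capacity in this case to the same accuracy. Its largest pre-log is $(T-1)/2$, against about $T/4$ in half duplex.

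## I. Introduction

The throughput of a multiple-input multiple-output (MIMO) fading channel is limited by the need to learn the channel. This limit is measured by the capacity in the *noncoherent setting*, where only the law of the fading is known. Consider the Rayleigh block-fading model [1] with $M$ transmit antennas, $K$ receive antennas, and coherence time $T$. Zheng and Tse [2] showed that its capacity pre-log is

$$r(1-r/T),\qquad r=\min\{M,K,\lfloor T/2\rfloor\},\tag{1}$$

which never exceeds $T/4$. Yang, Durisi, and Riegler [3] found the next term of the high-SNR expansion in the large-MIMO regime $T<M+K$, for $M\le\min\{K,\lfloor T/2\rfloor\}$.

These results concern one-way links whose input is independent of the fading. The large-array systems that motivated [3] work differently [4]. Uplink and downlink share each coherence block by time-division duplexing (TDD), and the base station uses what it has just received to form its beams.

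The TDD literature gives achievable rates for particular protocols, such as orthogonal pilots with precoding [4]–[7], training with explicit feedback [8], superimposed or staggered pilots [9], and full-duplex training [10]. It is often argued that (1) is an upper bound for such systems, because the users could be allowed to cooperate (see, e.g., [11, Sec. I]). That argument is incomplete, since the converse in [2] does not allow the input to depend on the fading. Moreover, (1) holds for fixed dimensions and says nothing about the array gain. We know of no published converse that covers arbitrary interaction and is tight uniformly in the array size and the SNR.

*Contributions:* We determine the uplink–downlink capacity region of the half-duplex channel to within a gap that is essentially constant per user (Theorem 1). The result is not asymptotic in any parameter, so it covers systems in which $M$, $K$, and $T$ are all large. It shows that (1) does bound every half-duplex protocol. It also identifies the rate that reciprocity adds, and the uplink rate that can be carried in the pilot slots. We then determine the downlink capacity with a full-duplex base station (Theorem 2). It exceeds (1) by a factor of up to two, so the validity of (1) for TDD depends on the half-duplex constraint.

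The converse uses duality [12], applied to the mutual information between the views of the two ends, as in secret-key agreement [13]. We use the singular-value geometry of [2], [3] and Bayesian mixtures of the kind used in universal coding [14]. The main new tool is an auxiliary downlink law that follows the subspace sounded so far by the users (Lemma 4). The scheme combines staggered pilots [9] with Tomlinson–Harashima precoding [15]. Its new feature is an uplink code that is decoded within one block, in time for precoding.

*Notation:* We write $A^*$ for the conjugate transpose, $\|A\|$ for the operator norm, $\|A\|_F$ for the Frobenius norm, and $\preceq$ for the semidefinite order. Logarithms are natural, and $x^+=\max\{x,0\}$. The letter $c$ denotes positive constants that may change from line to line. These constants, and all those implied by $O(\cdot)$, are *universal*: they do not depend on $M$, $K$, $T$, or the SNR. We denote by $\mathcal T_{m,n}$, $m\le n$, the space of upper-trapezoidal complex $m\times n$ matrices with real diagonal. Its real dimension is $2mn-m^2$.

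## II. System Model and Known Results

### A. System Model

Unless stated otherwise, $K\le M$. The matrix $H\in\mathbb C^{M\times K}$ has i.i.d. $\mathcal{CN}(0,1)$ entries. It is constant over a block of $T$ slots and independent across blocks. Each slot is either an uplink slot or a downlink slot, with output

$$y=Hu+z\qquad\text{or}\qquad v=H^*x+w,\tag{2}$$

respectively. The noises have i.i.d. $\mathcal{CN}(0,1)$ entries. User $k$ sends $u_k$ and observes $v_k$. Writing $H^*$ in place of the transpose amounts to conjugating the downlink signals.

Each user has one uplink and one downlink message, all independent and uniform. A code spans $n$ blocks and may use shared randomness. The input of a node is any function of the messages it holds and of its past observations. The direction of a slot may be any function of all messages and past outputs, and it is announced to every node. The expected total energy is at most $nT\rho$ in each direction.

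Let $\mathcal C$ be the closure of the set of pairs $(R_u,R_d)$ of uplink and downlink sum rates, in nats per slot, that are achievable with vanishing error probability. Table I lists the parameters used throughout.

**Table I. Parameters derived from $M$, $K$, $T$, and $\rho$.**

| Parameter | Definition | Meaning |
|---|---|---|
| $\underline K$ | $\min\{K,T\}$ | largest number of pilots |
| $\varepsilon$ | $\rho T/\underline K$ | pilot SNR |
| $\theta$ | $\min\{1,\varepsilon\}$ | quality of the channel estimate |
| $s$ | $M\varepsilon\theta/T$ | SNR after beamforming |
| $s_0$ | $M\theta^2/T$ | the same, under another user's pilot |
| $\Lambda$ | $\log(1+s_0)$ | rate due to the array |
| $L$ | $\log(1+s)-\Lambda$ | rate due to power ($0$ if $\varepsilon\le1$) |
| $\ell$, $T'$ | $\log(2+\log(1+s))$, $\ T+\ell$ | |
| $g$ | $KT'/T$ | scale of the gap |

A given block has $\tau$ uplink slots and $\sigma=T-\tau$ downlink slots, and we put $b=\min\{K,\tau\}$. Collecting columns gives

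$$Y=HU+Z,\qquad V=H^*X+W.$$

Let $\lambda_1\ge\dots\ge\lambda_M$ and $\mu_1\ge\dots\ge\mu_K$ be the eigenvalues of $XX^*$ and $UU^*$, and let $\Sigma=I+U^*U$. For a given code, $\mathbb E$ includes an average over the $n$ blocks. Thus $\mathbb E\|U\|_F^2$ and $\mathbb E\|X\|_F^2$ are at most $T\rho$.

### B. Properties of Gaussian Matrices

We use three standard facts. The first two follow from [16, Thms. 4.4.5 and 4.6.1] by separating real and imaginary parts. The third is Bartlett's decomposition [17].

**(G1)** Suppose the real coordinates of an $m\times n$ matrix $E$ are independent and centered, each bounded by $\varsigma$ or Gaussian with standard deviation at most $\varsigma$. Then $\|E\|\le c\varsigma(\sqrt m+\sqrt n+\sqrt x)$ with probability at least $1-4e^{-x}$.

**(G2)** If $G$ is $M\times n$ with i.i.d. $\mathcal{CN}(0,1)$ entries, then $\|G^*G-MI\|\le c(\sqrt{M(n+x)}+n+x)$ with probability at least $1-2e^{-x}$.

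**(G3)** Suppose an $M\times b$ matrix, $b\le M$, has i.i.d. centered Gaussian rows with nonsingular covariance. The $k$th squared diagonal entry of its QR factor equals the $k$th Cholesky pivot of the covariance times a variable $G_k\sim\mathrm{Gamma}(M-k+1,1)$.

The pivots in (G3) are at least the smallest eigenvalue of the covariance. Also $\sum_{k\le b}\mathbb E|\log(G_k/M)|=O(b)$, because $\prod_{k\le b}(M-k+1)\ge(M/e)^b$.

By (G1), a Gaussian matrix with variance $1/n$ per coordinate has norm $O(1)$ with probability at least $1/2$. Bounding its density by its maximum gives, in either $\mathbb C^{m\times n}$ or $\mathcal T_{m,n}$ with $m\le n$ and real dimension $d$,

$$\operatorname{vol}\{E:\|E\|\le\eta\}\ge(c\eta^2/n)^{d/2}.\tag{3}$$

For *fixed* inputs, let $\mathsf p_{U,X}(Y,V)$ be the Gaussian density of the outputs. Its $Y$-marginal is

$$\mathsf p_U(Y)=\pi^{-M\tau}(\det\Sigma)^{-M}e^{-\operatorname{tr}(Y\Sigma^{-1}Y^*)}.$$

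The next lemma records the familiar fact that adaptation does not change a likelihood.

**Lemma 1.** *Condition on the messages, the shared randomness, and all outputs up to some time. Then $H$ and the next output have the law they would have if the inputs had been fixed in advance. At the end of a block, the entries of $H$ in the eigenbases of $XX^*$ and $UU^*$ are conditionally independent, with variances $1/(1+\lambda_i+\mu_j)$. Moreover, with $\Delta=\prod_{i,j}\bigl(1+\lambda_i/(1+\mu_j)\bigr)$,*

$$\mathbb E[-\log\mathsf p_{U,X}(Y,V)]=\mathbb E[(M\tau+K\sigma)\log(\pi e)+M\log\det\Sigma+\log\Delta],\tag{4}$$

$$\mathbb E\operatorname{tr}(Y\Sigma^{-1}Y^*)\le\mathbb E[M\tau]+KT.\tag{5}$$

*Proof:* Given $H$, the density of the outputs is a product of noise densities evaluated at $y-Hu$ and $v-H^*x$. As a function of $H$, it does not depend on how the inputs were chosen. This proves the first claim.

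The posterior precision operator is $H\mapsto H+XX^*H+HUU^*$, with eigenvalues $1+\lambda_i+\mu_j$. Their product, $(\det\Sigma)^M\Delta$, is also the determinant of the covariance of $\mathsf p_{U,X}$.

The quadratic form in $\mathsf p_{U,X}$ is the sum, in time order, of the squared normalized innovations. By the first claim, its mean is $\mathbb E[M\tau+K\sigma]$. This gives (4). It also gives (5), because this form dominates the form of the marginal $\mathsf p_U$. ∎

## III. The Capacity Region

### A. Characterization of Capacity

For integers $0\le\tau\le T$ and $0\le a\le b=\min\{K,\tau\}$, define

$$\begin{aligned}T\,r_u(\tau,a)&=a(\tau-a)L+b(\tau-b/2)\Lambda,\\ T\,r_d(\tau,a)&=(T-\tau)(aL+b\Lambda).\end{aligned}\tag{6}$$

Let $\mathcal R$ be the set of nonnegative pairs dominated by a convex combination of the points $(r_u,r_d)$.

**Theorem 1.** *There is a universal constant $c$ such that, for all $K\le M$, $T\ge1$, and $\rho>0$:*

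1. *If $(R_u,R_d)\in\mathcal C$, then $((R_u-cg)^+,(R_d-cg)^+)\in\mathcal R$. This holds even if the users pool their messages and observations.*
2. *If $(R_u,R_d)\in\mathcal R$, then $((R_u-cg)^+,(R_d-cg)^+)\in\mathcal C$.*

*Proof:* See Section IV. ∎

We have $g\le2K$ unless $s$ is doubly exponential in $T$. The double logarithm cannot be dropped in general, since capacity grows like $\log\log\rho$ when $M=K=T=1$ [12]. Multiplying $\rho$ by a constant moves $\mathcal R$ by $O(K)$, so power budgets in any fixed ratio are also covered.

**Corollary 1.** *With $r$ as in (1), the downlink capacity, the uplink capacity, and the largest value of $R_u+R_d$ satisfy*

$$C_d=r\Bigl(1-\frac rT\Bigr)\log(1+s)+O(g),$$

$$C_u,\ C_{\rm sum}=r\Bigl(1-\frac rT\Bigr)L+\underline K\Bigl(1-\frac{\underline K}{2T}\Bigr)\Lambda+O(g).$$

*Orthogonal pilots from $r$ users, followed by precoding, achieve the first expression.*

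*Proof:* Maximize (6), noting that $T(r_u+r_d)=a(T-a)L+b(T-b/2)\Lambda$. The last claim is Lemma 5 below with $U=\sqrt{\varepsilon/4}\,I_r$. ∎

In particular, for $T\ge2$ and $K\le T$, the conventional scheme achieves a fraction $1-o(1)$ of $C_d$ along every sequence of systems with $s\to\infty$.

**Corollary 2.** *For all $M$, $K$, and $T$, including $K>M$, the pre-log region as $\rho\to\infty$ consists of the nonnegative pairs whose sum is at most (1).*

*Proof:* For $K\le M$, let $\rho\to\infty$ in (6). For $K>M$, pool the users and apply part 1 with the two ends exchanged. Serving $M$ users achieves the resulting bound. ∎

### B. The Input That Approaches Capacity

The point $(\tau,a)$ is achieved with $\tau$ uplink slots at the start of each block. User $k\le b$ is silent before slot $k$, sends a pilot whose amplitude carries data in slot $k$, and sends data afterwards. The first $a$ users have energy of order $\varepsilon$, and the others have energy of order $\theta$. The base station decodes these data at once, estimates $H$, and precodes to all $b$ users.

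For $K\le T/2$, the region is simply

$$\mathcal R=\Bigl\{R_d\le D,\ \ R_u+R_d\le D+\frac{K^2}{2T}\Lambda\Bigr\},\qquad D=K\Bigl(1-\frac KT\Bigr)\log(1+s).$$

The uplink rate $K^2\Lambda/(2T)$ therefore costs the downlink nothing beyond the gap. For $K=T/2$ and $L\ll\Lambda$, it adds 50% to the leading term $D$.

### C. Gain from Reciprocity and from Full Duplex

Without reciprocity, a return link can at best tell the base station what the users have received.

**Corollary 3.** *Suppose there are no uplink slots, but all past downlink outputs are given to the base station without noise. Then $R_d\le r(1-r/T)L+O(g)$.*

*Proof:* See the end of Section IV-A. ∎

By Corollary 1, reciprocity adds at least $r(1-r/T)\Lambda-O(g)$ to this rate. No amount of feedback replaces it.

In the *full-duplex* model, both equations in (2) hold in every slot. Self-interference and coupling between users are absent.

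**Theorem 2.** *For all $K\le M$, $T\ge1$, and $\rho>0$, the full-duplex downlink capacity is*

$$C_d^{\rm FD}=\underline K\Bigl(1-\frac{\underline K+1}{2T}\Bigr)\log(1+s)+O(g).$$

*The upper bound allows the users to cooperate. The lower bound needs only half-duplex users.*

*Proof:* See Section V. ∎

This pre-log exceeds (1) whenever $K\ge2$ and $T\ge3$. For $K\ge T-1$ it equals $(T-1)/2$.

## IV. Proof of Theorem 1

We bound the support function of $\mathcal C$ from above, and then achieve each point in (6).

### A. Upper Bound

Suppose $\varepsilon<1$ and $s_0<50$. Increase $\rho$ until $\varepsilon=1$ or $s_0=50$. This enlarges $\mathcal C$, and at the new SNR both $g$ and all rates in $\mathcal R$ are $O(K)$. It is therefore enough to treat two cases:

- **Case A:** $\varepsilon\ge1$ and $s_0=M/T<50$.
- **Case B:** $s_0\ge50$, which implies $M\ge T$.

Put $\delta=\theta(1+1/s_0)$. Then $\delta\ge1$ if $\varepsilon\ge1$, and $\delta\le2\theta$ in Case B. In both cases,

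$$\frac{\delta}{1+s_0}=\frac{T}{M\theta},\qquad\delta\min\{M,T\}\le2T,\qquad\delta e^L\ge\varepsilon.\tag{7}$$

With $m=\min\{K,\sigma\}$, let $\alpha_i=\log(1+\lambda_i/\delta)$ for $i\le m$, and $\beta_j=\log(1+\mu_j/\delta)$ for $j\le K$. Since $(\alpha_i-L)^+\le\lambda_i/(\delta e^L)$, and likewise for $\beta_j$,

$$\mathbb E\Bigl[\sum_i(\alpha_i-L)^++\sum_j(\beta_j-L)^+\Bigr]\le2T\rho/\varepsilon=2\underline K.\tag{8}$$

If $\varepsilon<1$, then $L=0$. In that case, every linear combination of the $\alpha_i$ and $\beta_j$ with coefficients $O(K+T)$ has mean $O(KT)$.

#### 1) Duality

For each schedule of a block, choose a density $\mathsf q_u(Y)$ and a *causal kernel* $\mathsf q_d(V\|U)$. A causal kernel is a product of conditional densities of each downlink output, given the earlier downlink outputs and earlier uplink inputs, or a mixture of such products. Define

$$\begin{aligned}J_u&=\mathbb E[-\log\mathsf q_u(Y)-M\tau\log(\pi e)-M\log\det\Sigma],\\ J_d&=\mathbb E[-\log\mathsf q_d(V\|U)-K\sigma\log(\pi e)-\log\Delta].\end{aligned}$$

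Number the downlink slots $t=1,\dots,\sigma$. Let $\Gamma_t\succeq I$ be the covariance of $v_t$ given the entire past.

**Lemma 2.** *Up to terms that vanish with the error probability and with $1/n$, every code satisfies*

$$T(R_u+R_d)\le J_u+J_d+2T,\tag{9}$$

$$TR_d\le\mathbb E\Bigl[-\log\mathsf q_d(V\|U)-\sum_t\log\det(\pi e\Gamma_t)\Bigr]+2T\le J_d+2T.\tag{10}$$

*The bound (10) also holds if the base station observes the past downlink outputs.*

*Proof:* Let $\mathcal B$ consist of the downlink messages and all uplink outputs. Let $\mathcal U$ consist of the uplink messages and all downlink outputs. Let $\mathcal S$ consist of the shared randomness and the schedules. The schedules have entropy at most $nT\log2$.

All messages can be decoded from $(\mathcal B,\mathcal S)$, and also from $(\mathcal U,\mathcal S)$. Fano's inequality therefore gives

$$nT(R_u+R_d)\le I(\mathcal B;\mathcal U\mid\mathcal S)+nT\log2+o(n).$$

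Compare the true law $\mathsf P$ with the following law $\mathsf Q$. In each block the schedule is uniform, $Y$ is drawn from $\mathsf q_u$, and $V$ is drawn from $\mathsf q_d$, with $U$ computed by the users' encoders. Under $\mathsf Q$, the views $\mathcal B$ and $\mathcal U$ are independent given $\mathcal S$. Hence $I(\mathcal B;\mathcal U\mid\mathcal S)\le D(\mathsf P\|\mathsf Q)$. By (4), this divergence equals $n(J_u+J_d+T\log2)$, which proves (9).

For (10), modify $\mathsf Q$ by drawing each uplink output from its true conditional law given the entire past. The downlink messages remain independent of $\mathcal U$ given $\mathcal S$. The uplink factors cancel in the divergence, and the same argument gives the first inequality.

Finally, for fixed inputs, $\Delta$ is the determinant of the covariance of $V$ given all of $Y$. Conditioning reduces a Gaussian covariance, so $\Delta\le\prod_t\det\Gamma_t$. ∎

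#### 2) A prior on matrices

Both auxiliary laws are mixtures built from the following prior.

**Lemma 3.** *For $1\le m\le n\le T$, there is a probability measure $\mathsf F$ on $\mathbb C^{m\times n}$ with the following property. Let $A_0$ have squared singular values $\nu_1\ge\dots\ge\nu_m$, and let $1\le\kappa\le1+\nu_m$. Put*

$$\Sigma_0=\kappa I+A_0^*A_0,\qquad\mathcal N=\{A_0+E\Sigma_0^{1/2}:\|E\|\le1/8\}.$$

*Then every $A\in\mathcal N$ satisfies*

$$(7/8)^2\Sigma_0\preceq\kappa I+A^*A\preceq(9/8)^2\Sigma_0,\tag{11}$$

*and, with $\gamma_i=\log(1+\nu_i)$,*

$$-\log\mathsf F(\mathcal N)\le\sum_i(n-2i+1)\gamma_i-m(n-m)\log\kappa+\sum_i(\gamma_i-L)^++O(mT').\tag{12}$$

*Proof:* See Appendix A. ∎

#### 3) The downlink term

Let $P_t$ project onto the span of the block's uplink inputs that precede downlink slot $t$. For an upper-triangular $B$ with positive diagonal, let $f_t$ be the columns of $VB^{-1}$. Define $\mathsf q_B(V\|U)$ by drawing the $f_t$ in turn from $\mathcal{CN}(0,I+s_0P_t)$. This is a causal kernel. It allows a beamforming gain only in directions that have already been sounded.

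**Lemma 4.** *There is a random variable $\Xi$ with $\mathbb E\,\Xi=O(KT)$ such that, for every $B$ with $B^*B\succeq\frac13(I+X^*X/\delta)$,*

$$-\log\mathsf q_B(V\|U)\le K\sigma\log\pi+K\log\det(B^*B)+\Lambda\sum_t\operatorname{rank}P_t+\Xi.$$

*Proof:* Equality holds when $\Xi$ is replaced by $\sum_tf_t^*(I+s_0P_t)^{-1}f_t$, so we bound this sum.

Apply Gram–Schmidt to the columns of $X$ to obtain $Q=[q_1\cdots q_\sigma]$, with $q_t=0$ when $x_t$ adds no new direction. The matrix $\Theta=\delta^{-1/2}Q^*XB^{-1}$ is upper triangular. Both $\|\Theta\|^2$ and $\|B^{-1}\|^2$ are at most $3$, and

$$VB^{-1}=\sqrt\delta\,H^*Q\Theta+WB^{-1}.$$

Let $N$ have columns $(I-P_t)H^*q_t$. The ranges of the $P_t$ increase and $\Theta$ is upper triangular. Hence the $t$th columns of $H^*Q\Theta$ and $N\Theta$ agree after multiplication by $I-P_t$. The matrix $(I+s_0P_t)^{-1}$ is at most $I$, and at most $(I-P_t)+I/(1+s_0)$. The sum is therefore at most

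$$\Xi=6\|W\|_F^2+6\delta\|N\|_F^2+\frac{6\delta}{1+s_0}\|H^*Q\|_F^2.$$

The first term has mean at most $6KT$.

For the second, $q_t$ is orthogonal to all earlier downlink inputs, and the range of $I-P_t$ is orthogonal to all earlier uplink inputs. By Lemma 1, a column of $N$ with $q_t\ne0$ is $\mathcal{CN}(0,I-P_t)$ given the past. Thus $\mathbb E\|N\|_F^2\le K\min\{M,T\}$, and (7) applies.

For the third, by (7) it suffices to show $\mathbb E\|H^*Q\|_F^2\le2MK\theta$. This is clear if $\theta=1$. Otherwise we are in Case B, so $T\le M\theta$. The posterior variances in Lemma 1 give

$$\mathbb E\|(I-QQ^*)H\|_F^2\ge\mathbb E\Bigl[(M-\operatorname{rank}X)\sum_j\frac1{1+\mu_j}\Bigr]\ge MK-KT-MT\rho.$$

Hence $\mathbb E\|H^*Q\|_F^2\le KT+M\underline K\theta\le2MK\theta$. ∎

For $\sigma\ge1$, draw $A\in\mathbb C^{m\times\sigma}$ from $\mathsf F$. Let $\nu_m(A)$ be its smallest squared singular value, and let $B$ be the Cholesky factor defined by

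$$B^*B=(1+\nu_m(A))I+A^*A.$$

We take $\mathsf q_d$ to be the resulting mixture of the kernels $\mathsf q_B$.

To evaluate it, choose $A_0$ so that $\delta A_0^*A_0$ is the part of $X^*X$ belonging to its $m$ largest eigenvalues. Take $\kappa=e^{\alpha_m}$. Then $\Sigma_0\succeq I+X^*X/\delta$, and

$$\log\det\Sigma_0\le\sum_i\alpha_i+(\sigma-m)\log\kappa+m\log2.$$

For $A\in\mathcal N$, comparing $m$th eigenvalues in (11) gives $\kappa/2\le1+\nu_m(A)\le3\kappa$. It follows that $\Sigma_0/3\preceq B^*B\preceq4\Sigma_0$.

Restrict the mixture to $\mathcal N$, and apply Lemmas 3 and 4 and (8). The terms in $\log\kappa$ cancel, because $K(\sigma-m)=m(\sigma-m)$. We obtain

$$\mathbb E[-\log\mathsf q_d]\le\mathbb E\Bigl[K\sigma\log\pi+\Lambda\sum_t\operatorname{rank}P_t+\sum_i(K+\sigma-2i+1)\alpha_i\Bigr]+O(KT').\tag{13}$$

If $\varepsilon\ge1$, then $\delta\ge1$, and so

$$\log\Delta\ge\sum_{i,j}(\alpha_i-\beta_j)^+=K\sum_i\alpha_i-\sum_{i,j}\min\{\alpha_i,\beta_j\}.$$

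If $\varepsilon<1$, we use $\Delta\ge1$ and the remark after (8). Since $\operatorname{rank}P_t\le b$, in either case

$$J_d\le\mathbb E\Bigl[b\sigma\Lambda+\sum_i(\sigma-2i+1)\alpha_i+\sum_{i,j}\min\{\alpha_i,\beta_j\}\Bigr]+O(KT').\tag{14}$$

#### 4) The uplink term

We now construct $\mathsf q_u$ so that

$$J_u\le\mathbb E\Bigl[b(\tau-b/2)\Lambda+\sum_{j\le b}(\tau-2j+1)\beta_j\Bigr]+O(KT').\tag{15}$$

Assume $\tau\ge1$. Write $U=Q_UU_0$, where $Q_U$ is a $K\times b$ isometry. In Lemma 3, take $A_0=U_0/\sqrt\delta$ and $\kappa=1$. By (8) and (12), the mean of $-\log\mathsf F(\mathcal N)$ is at most that of the sum in (15), plus $O(KT')$.

*Case A.* Let $\mathsf q_u$ be the mixture of the densities $\mathsf p_{\hat U}$, with $\hat U=\sqrt\delta A$ and $A\sim\mathsf F$. Fix $A\in\mathcal N$. By (11),

$$M\log\frac{\det(I+\hat U^*\hat U)}{\det\Sigma}\le Mb\log(3\delta)\le3b(M+T)=O(KT).$$

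Stacking $U_0$ on $\sqrt\delta I$ gives an isometry times $(\delta I+U_0^*U_0)^{1/2}$. Therefore $\hat U=(I+E_1)U_0+\sqrt\delta E_2$, with $\|E_1\|,\|E_2\|\le1/8$. Use the identity

$$\operatorname{tr}\bigl(Y(I+\hat U^*\hat U)^{-1}Y^*\bigr)=\min_{H'}\bigl\{\|H'\|_F^2+\|Y-H'\hat U\|_F^2\bigr\},$$

and choose $H'=HQ_U(I+E_1)^{-1}$. The residual is $Z-\sqrt\delta H'E_2$, and $H'E_2$ has rank at most $b$. So the trace is at most

$$\|Z\|_F^2+b\|Z\|^2+c\delta\|H\|_F^2.$$

The first term has mean $\mathbb E[M\tau]$, because the direction of a slot is chosen before its noise is drawn. The other two have mean $O(K(M+T))=O(KT)$, by (G1). This proves (15) in Case A.

*Case B.* Here a second, finer mixture is needed. If $\varepsilon\ge1$, draw $A\sim\mathsf F$ and put $\Omega=(I+A^*A)^{1/2}$. If $\varepsilon<1$, put $\Omega=\sqrt\theta I$; the sum in (15) is then negligible by the remark after (8). Independently, draw $\hat S\in\mathcal T_{b,\tau}$ with density proportional to $e^{-T\|\hat S\|_F^2}$. Let $\mathsf q_u$ be the mixture of the densities $\mathsf p_{\hat U}$ with $\hat U=\hat S\Omega$.

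When $\varepsilon\ge1$, restrict $A$ to $\mathcal N$. In either case $\Omega^2\preceq2\theta\Sigma$. Choose a unitary $Q'$ such that $S=Q'U_0\Omega^{-1}\in\mathcal T_{b,\tau}$. Then $\|S\|_F^2$ is at most $3b$ if $\varepsilon\ge1$, and equals $\|U\|_F^2/\varepsilon$ otherwise. Both bounds have mean $O(\underline K)$.

Restrict $\hat S$ to the ball $\|\hat S-S\|\le s_0^{-1/2}$. By (3), the negative log-probability of this ball is at most

$$b(\tau-b/2)\log s_0+2T\|S\|_F^2+O(bT).\tag{16}$$

It remains to compare $\mathsf p_{\hat U}$ with $\mathsf p_U$. Put

$$\Psi=Q'U_0\Sigma^{-1/2},\qquad\Phi=(\hat S-S)\Omega\Sigma^{-1/2},\qquad D=(\Psi+\Phi)^*(\Psi+\Phi)-\Psi^*\Psi.$$

Then $I+\hat U^*\hat U=\Sigma^{1/2}(I+D)\Sigma^{1/2}$. We have $\|\Psi\|\le1$ and $\|\Phi\|^2\le2\theta/s_0\le1/25$. Hence $\|D\|\le1/2$ and $\operatorname{rank}D\le2b$. Also

$$M\|D\|_F^2\le8M\|\Phi\|^2\|\Psi\|_F^2+2Mb\|\Phi\|^4\le\frac{16T}{\theta}\min\{b,\|U\|_F^2\}+8bT,$$

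and the right side has mean $O(KT)$.

Let $\xi=\|\Sigma^{-1/2}Y^*Y\Sigma^{-1/2}-MI\|$. Use $\log\det(I+D)\le\operatorname{tr}D$ and $(I+D)^{-1}-I\preceq-D+2D^2$. They give

$$\log\frac{\mathsf p_U(Y)}{\mathsf p_{\hat U}(Y)}\le\xi\operatorname{tr}|D|+2(M+\xi)\|D\|_F^2\le3M\|D\|_F^2+\frac{2b\xi^2}{M}.\tag{17}$$

The last step uses $2\|D\|_F^2\le\operatorname{tr}|D|\le\sqrt{2b}\,\|D\|_F$.

Let $G$ be the $M\times(K+T)$ matrix formed by $H$ and the uplink noises of all $T$ slots, used or not. However $U$ was chosen, $Y\Sigma^{-1/2}$ equals $G$ times an isometry. Thus $\xi\le\|G^*G-MI\|$, and (G2) gives $\mathbb E\xi^2=O(M(K+T))$. So (17) has mean $O(KT)$. Together with (16) and (5), this proves (15).

#### 5) The actual bound

Fix $\omega\in[0,1]$, and let $h(\omega)=\max_{\tau,a}(r_d+\omega r_u)$. By Lemma 2,

$$T(R_d+\omega R_u)\le J_d+\omega J_u+2T.$$

For a level $x\ge0$, let $i=i(x)$ and $j=j(x)$ count the $\alpha$'s and $\beta$'s that exceed $x$. Then $i\le\min\{K,\sigma\}$ and $j\le b$. The sums in (14), plus $\omega$ times the sum in (15), equal $\int_0^\infty\varphi\,dx$, where

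$$\varphi=i(\sigma-i+j)+\omega j(\tau-j).$$

Since $\varphi\le T(i+j)$, the levels above $L$ contribute $O(KT)$ in mean, by (8). For the other levels, we claim that

$$L\varphi+\Lambda\bigl[b\sigma+\omega b(\tau-b/2)\bigr]\le Th(\omega).\tag{18}$$

To see this, compare the left side with $T(r_d+\omega r_u)$ at a suitable point of (6).

- If $i\le j$, take the point $(\tau,j)$. The $\Lambda$-terms agree, and the coefficient of $L$ exceeds $\varphi$ by $(j-i)(\sigma-i)\ge0$.
- If $j<i\le\tau$, take $(\tau,i)$. The $\Lambda$-terms agree, and the excess is $(i-j)[i+\omega(\tau-i-j)]\ge0$.
- If $i>\tau$, then $b=\tau$. Take $(i,i)$. The excess for $L$ is $(\tau-j)(i-\omega j)\ge0$. The excess for $\Lambda$ is $(i-\tau)(\sigma-i)+\omega(i^2-\tau^2)/2\ge0$.

Averaging (18) over $x\in[0,L]$, or using it directly if $L=0$, yields

$$R_d+\omega R_u\le h(\omega)+O(g).\tag{19}$$

The value $h(1)$ is attained with $\tau=T$, where $r_d=0$. Hence (19) with $\omega=1$ also covers all weights that favor $R_u$. The support function of $\mathcal C$ thus exceeds that of $\mathcal R$ by $O(g)$ in every nonnegative unit direction. This proves part 1.

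For Corollary 3, use only (10) and (14), with $\tau=b=j=0$. Then $\varphi=i(T-i)\le r(T-r)$, and there is no $\Lambda$-term.

### B. Lower Bound

#### 1) Preliminary results

**Lemma 5.** *Let $b\le\underline K$ users send a matrix $U$ that is independent of $H$ and $Z$, and let $p_k\in\{\varepsilon/4,\theta/4\}$ for $k\le b$. Suppose that from $Y$ the base station either declares failure or forms $\hat U$ with $\hat U\hat U^*\succeq\frac12\operatorname{diag}(p_k)$. Suppose also that $\hat U=U$ with probability at least $1-ce^{-\ell}$.*

*Then each later downlink slot of the block supports, with power at most $\rho$, rate $L+\Lambda-c_k$ to every user with $p_k=\varepsilon/4$ and rate $\Lambda-c_k$ to the other users $k\le b$. Here $\sum_kc_k=O(b)$.*

*Proof:* See Appendix B. ∎

**Lemma 6.** *Let $A\ne A'$ in $\mathcal T_{m,n}$ both be within operator-norm distance $1/10$ of $J=[I\ 0]$. Then some nonzero row of $A'-A$ has norm at most $\sqrt2\,\|A'^*A'-A^*A\|$.*

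*Proof:* Put $D=A'-A$ and $E=(A+A')/2-J$. Then

$$A'^*A'-A^*A=(J^*D+D^*J)+(E^*D+D^*E).$$

The first bracket has Frobenius norm at least $\sqrt2\|D\|_F$, since $J^*D$ is triangular with real diagonal. The second has Frobenius norm at most $\|D\|_F/5$. If $D$ has $k$ nonzero rows, the left side has rank at most $2k$. Hence $\|D\|_F^2\le2k\|A'^*A'-A^*A\|^2$. ∎

#### 2) The actual bound

By time sharing, it suffices to achieve each point (6) to within $O(g)$. The first $\tau$ slots of each block are uplink slots. We repeat the same strategy in every block and use independent random codes across blocks. If $\varepsilon<1$, then $L=0$ and we take $a=0$. Let $c_0$ be a large universal constant.

*Small arrays: $s_0\le c_0T'/T$.* All $\Lambda$-terms in (6) are $O(g)$, so we may assume $\varepsilon\ge1$. Let $a$ users send orthogonal pilots of energy $\varepsilon/4$. They then send independent Gaussian data of power $P=\rho/(2\underline K)$ for $\tau-a$ slots.

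The entries of the minimum mean-square error (MMSE) estimate $\hat H$ have variance at least $1/5$. Noise plus estimation error has variance at most $3$ per antenna. By the worst-case-noise bound [18], the multiple-access sum rate per data slot is at least

$$\mathbb E\log\det\bigl(I+\tfrac P3\hat H^*\hat H\bigr).$$

By (G3), this is at least $a\log(1+s)-O(a)$. Lemma 5, applied to the pilots, gives the downlink rate.

*Large arrays: $s_0>c_0T'/T$.* Put $p=\varepsilon/4$ and $p_0=\theta/4$. The $b$ active users send

$$U=\begin{bmatrix}\sqrt p\,A_1&\sqrt p\,A_2\\0&\sqrt{p_0}\,A_3\end{bmatrix},\qquad A=\begin{bmatrix}A_1&A_2\\0&A_3\end{bmatrix}=[I\ 0]+E\in\mathcal T_{b,\tau},$$

where $A_1$ is $a\times a$. User $k$ chooses row $k$ of $E$.

Each real coordinate of $E$ lies in $[-\varsigma,\varsigma]$, with $\varsigma=c_1/\sqrt{T'}$, and is multiplied by an independent shared random sign. For small $c_1$, every row of $A$ has norm at most $2$, so the energy is at most $b\varepsilon\le T\rho$. By (G1), also $\|E\|\le1/10$ except with probability $ce^{-\ell}$.

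Put $\eta=c_2\sqrt{T'/M}$. By (G2), for a suitable $c_2$,

$$\bigl\|\Sigma^{-1/2}(Y^*Y/M)\Sigma^{-1/2}-I\bigr\|\le\eta\tag{20}$$

except with probability $ce^{-\ell}$. We choose $c_0$ so that $M\ge T'$ and $\eta\le1/3$.

Each row of $A_1$, $A_2$, or $A_3$ has some number $d\le2T$ of free real coordinates. Its codebook is a maximal $\zeta$-separated subset of $[-\varsigma,\varsigma]^d$. We take $\zeta=c_3\eta/\theta$ for $A_1$ and $A_3$, and $\zeta=c_3\eta/\sqrt\varepsilon$ for $A_2$.

Balls of radius $\zeta$ around the codewords cover the cube. So the codebook has at least $(c\varsigma^2d/\zeta^2)^{d/2}$ words. Since $\frac d2\log(T'^2/(Td))=O(T')$, its log-size is at least

- $\frac d2\Lambda-O(T')$ for rows of $A_1$ and $A_3$;
- $\frac d2(L+\Lambda)-O(T')$ for rows of $A_2$.

These sum to $Tr_u(\tau,a)-O(KT')$. Discarding words, we may also assume that each user has at most $(1+s)^T$ of them.

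The base station looks for a codeword matrix with $\|E\|\le1/10$ whose $\Sigma$ satisfies (20). We show that there is at most one. If $A$ and $A'$ both pass, then $-3\eta\Sigma\preceq\Sigma'-\Sigma\preceq3\eta\Sigma$. Hence, for all $z_1$ and $z_2$,

$$|z_1^*(\Sigma'-\Sigma)z_2|\le3\eta\,(z_1^*\Sigma z_1)^{1/2}(z_2^*\Sigma z_2)^{1/2}.\tag{21}$$

Choose $c_3$ large compared with the constants $c$ in the following three steps. The first two are needed only if $a>0$, in which case $p\ge1/4$.

1. Take $z_1$ and $z_2$ supported on the first $a$ coordinates. Then (21) gives $\|A_1'^*A_1'-A_1^*A_1\|\le c\eta$. Lemma 6 and the separation of the codewords force $A_1'=A_1$.
2. Take $z_1=(z,0)$ and $z_2=(-A_1^{-1}A_2z',z')$. Then $z_1^*\Sigma z_1\le cp\|z\|^2$ and $z_2^*\Sigma z_2\le c\|z'\|^2$. The left side of (21) is $p\,|(A_1z)^*(A_2'-A_2)z'|$. So $\|A_2'-A_2\|\le c\eta/\sqrt p$, which forces $A_2'=A_2$.
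3. Use this $z_2$ in both places. Then (21) gives $\|A_3'^*A_3'-A_3^*A_3\|\le c\eta/\theta$. Lemma 6 forces $A_3'=A_3$.

Thus $U$ is recovered within the block, except with probability $ce^{-\ell}$. By Fano's inequality, each user loses at most $ce^{-\ell}T\log(1+s)+\log2=O(T)$ nats per block. An outer code across blocks therefore achieves $r_u-O(g)$.

Finally, $\|E\|\le1/10$ implies $UU^*\succeq\frac12\operatorname{diag}(p_k)$, where $p_k=p$ for $k\le a$ and $p_k=p_0$ otherwise. Lemma 5 then gives the downlink rate $r_d-O(g)$ at the same time. This proves part 2. ∎

## V. Proof of Theorem 2

### A. Upper Bound

Regard each slot as a downlink use followed by an uplink use. Lemma 1, the bound (10), Lemma 4, and (13) hold as before with $\tau=\sigma=T$, and now $\operatorname{rank}P_t\le\min\{t-1,K\}$. The reduction to Cases A and B is unchanged. We must show

$$TR_d\le(L+\Lambda)\sum_{t=1}^T\min\{t-1,K\}+O(KT'),\tag{22}$$

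since the sum equals $\underline K\bigl(T-(\underline K+1)/2\bigr)$. For $\varepsilon<1$, this follows from (10), (13), and (8). Assume $\varepsilon\ge1$. We use separate kernels for the first $\underline K$ slots and for the rest.

*The first $\underline K$ slots.* Let $X_0$ contain their inputs. Let $B_0$ be the Cholesky factor of $I+X_0^*X_0/\delta$, with diagonal entries $\kappa_t\ge1$. Since $\delta\ge1$,

$$\kappa_t^2\le1+m_t,\qquad m_t=x_t^*\Bigl(I+\sum_{t'<t}x_{t'}x_{t'}^*\Bigr)^{-1}x_t.$$

Lemma 1 gives $\Gamma_t\succeq I+m_t(I-P_t)$. Hence

$$\log\det\Gamma_t\ge2(K-t+1)\log\kappa_t.\tag{23}$$

Mix the kernels $\mathsf q_B$ over upper-triangular matrices $B$ with independent entries. The entries above the diagonal are $\mathcal{CN}(0,e^L/\underline K)$, and $\log B_{tt}$ is Laplace with scale $1+L$. Restrict the mixture to

$$\mathcal N'=\{(I+E)B_0:E\in\mathcal T_{\underline K,\underline K},\ \|E\|\le1/8\}.$$

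Every $B\in\mathcal N'$ satisfies the hypothesis of Lemma 4 for $X_0$. It also satisfies $B_{tt}/\kappa_t\in[7/8,9/8]$ and $\|B\|_F\le\frac98\|B_0\|_F$. The map $E\mapsto EB_0$ has Jacobian $\prod_t\kappa_t^{2t-1}$. By (3), the negative log-probability of $\mathcal N'$ is at most

$$\sum_t(t-1)(L-2\log\kappa_t)+O\bigl(KT'+\underline Ke^{-L}\|B_0\|_F^2\bigr).$$

By (7), $\mathbb E[e^{-L}\|B_0\|_F^2]\le2\underline K$. Add the bound of Lemma 4 and subtract (23). All terms in $\log\kappa_t$ cancel. These slots therefore contribute at most $(L+\Lambda)\sum_{t\le\underline K}(t-1)+O(KT')$ to (10).

*The remaining slots.* Use i.i.d. $\mathcal{CN}(0,2^j(1+s))$ outputs, mixed over $j\ge0$ with weights $2^{-j-1}$. Keep the least $j$ with $2^jKT(1+s)\ge\|V\|_F^2$. We have

$$\|V\|_F^2\le2\|H\|^2\|X\|_F^2+2\|W\|_F^2,\qquad\mathbb E\|H\|^2=O(M),\qquad KTs\ge MT\rho.$$

Together with $\log(1+xy)\le x+y$, these give $\mathbb E[j]=O(1)$. Since $\Gamma_t\succeq I$, these slots contribute at most $K(T-\underline K)(L+\Lambda)+O(KT)$. This proves (22).

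### B. Lower Bound

As in sequential beamforming [10], user $k\le\underline K$ sends a pilot of energy $\varepsilon/4$ in slot $k$ and listens afterwards. In slot $t$, Lemma 5 serves the first $\min\{t-1,K\}$ users at rate $L+\Lambda$ each, with total loss $O(K)$. This matches (22). ∎

## VI. Conclusions

The pre-log (1) was derived for one-way links but is routinely applied to reciprocal systems. We have shown that it is valid for every half-duplex protocol, and that a full-duplex base station exceeds it by a factor of up to two. More precisely, Theorems 1 and 2 give the half-duplex sum-rate region and the full-duplex downlink capacity uniformly in the array size, the number of users, the coherence time, and the SNR.

We have not optimized the universal constant, so the theorems identify leading terms and are not meant as tight numerical estimates. The gap is proportional to $K$ even when $K\gg T$. The regions of individual user rates, correlated fading, and power budgets of different orders are not treated.

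## Appendix A: Proof of Lemma 3

For $A\in\mathcal N$ and any $z$, we have $\|(A-A_0)z\|\le\frac18\|\Sigma_0^{1/2}z\|$. The triangle inequality, applied to the stacked vectors $(\sqrt\kappa z,Az)$ and $(\sqrt\kappa z,A_0z)$, gives (11).

Let $\nu_i(A)$ be the ordered squared singular values of $A$. Give $\mathsf F$ the density

$$\mathsf f(A)=Z_0^{-1}\prod_{i=1}^m(1+\nu_i(A))^{-(m+n-2i+1)-1/(1+L)}.$$

In terms of ordered squared singular values, Lebesgue measure on $\mathbb C^{m\times n}$ is [17]

$$k_{m,n}\prod_i\nu_i^{\,n-m}\prod_{i<j}(\nu_i-\nu_j)^2\,d\nu,\qquad k_{m,n}=\frac{\pi^{mn}}{\prod_{i=1}^m(n-i)!\,(m-i)!}.$$

The inequality $k!\ge n^ke^{-n}$ gives $k_{m,n}\le(c/n)^{mn}$. The product of powers and differences is at most $\prod_i(1+\nu_i)^{m+n-2i}$. Hence

$$Z_0\le(c/n)^{mn}(1+L)^m.$$

On $\mathcal N$, (11) and $\kappa\le1+\nu_m$ give $1+\nu_i(A)\le3e^{\gamma_i}$. The exponents $m+n-2i+1$ are positive and sum to $mn$, so

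$$\mathsf f(A)\ge Z_0^{-1}3^{-2mn}\exp\Bigl(-\sum_i(m+n-2i+1)\gamma_i-\sum_i\frac{\gamma_i}{1+L}\Bigr).$$

By (3),

$$\operatorname{vol}\mathcal N\ge(c/n)^{mn}(\det\Sigma_0)^m\ge(c/n)^{mn}\kappa^{m(n-m)}e^{m\sum_i\gamma_i}.$$

Multiply these two bounds. Then (12) follows from $\log(1+L)\le\ell$ and $\gamma_i/(1+L)\le1+(\gamma_i-L)^+$. ∎

## Appendix B: Proof of Lemma 5

If the base station declares failure, it stays silent. Otherwise it proceeds as if $\hat U=U$. Restrict $H$ to the $b$ active users, and let

$$\hat H=YU^*(I+UU^*)^{-1}.$$

Fix $U$ with $UU^*\succeq\frac12\operatorname{diag}(p_k)$. The rows of $\hat H$ are i.i.d. Gaussian with covariance $I-(I+UU^*)^{-1}\succeq(\theta/9)I$. The error $H-\hat H$ is independent of $Y$, and its $k$th column has i.i.d. entries of variance at most $2/(1+p_k)$.

Factor $\hat H=QR$. By (G3), $R_{kk}^2\ge\theta G_k/9$, where the base station can compute $G_k$. Put

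$$e_k=\bigl\lfloor\tfrac12\log(G_k/M)\bigr\rfloor,\qquad\phi_k=e^{e_k}\sqrt s/3.$$

Since $s=M\theta\rho/\underline K$, we have $\phi_k\le R_{kk}\sqrt{\rho/\underline K}$.

Let the data symbols $d_k$ be independent and uniform on a unit square in $\mathbb C$. Send $x=Q\tilde x$, choosing the $\tilde x_k$ in order so that

$$(R^*\tilde x)_k\equiv\phi_kd_k\pmod{\phi_k\mathbb Z[\mathrm i]},\qquad|\tilde x_k|\le\phi_k/R_{kk}.$$

This is possible because $R^*$ is lower triangular. It ensures $\|x\|^2\le\rho$, whether or not $\hat U$ is correct.

The event $\mathcal E=\{\hat U=U\}$ is determined by $U$, $Y$, and the shared randomness. On $\mathcal E$, user $k$ receives $v_k\equiv\phi_kd_k+n_k$. Given these variables and the data,

$$\mathbb E|n_k|^2\le\nu_k:=1+2\rho/(1+p_k).$$

Let the side information be $e_k$ on $\mathcal E$ and a fixed symbol otherwise. It is independent of $d_k$, and its entropy is at most $\mathbb E[1_{\mathcal E}|e_k|]+O(1)$. Given the value $e_k$, reduction modulo the lattice and the Gaussian entropy bound give mutual information at least $\log(\phi_k^2/(\pi e\nu_k))$. Removing the side information costs at most its entropy. Therefore

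$$I(d_k;v_k)\ge\mathbb P(\mathcal E)\log(s/\nu_k)-O\bigl(1+\mathbb E[1_{\mathcal E}|e_k|]\bigr).$$

Mutual information is nonnegative, and $\mathbb P(\mathcal E^c)\log(1+s)=O(1)$. Hence $I(d_k;v_k)\ge\log(1+s/\nu_k)-c_k$, where $\sum_kc_k=O(b)$ by the remark after (G3).

Finally, $\rho\le\varepsilon$. If $p_k=\varepsilon/4$, then $\nu_k\le9$, which gives the rate $L+\Lambda$ up to a constant. In every case $\nu_k\le3\varepsilon/\theta$, so $s/\nu_k\ge s_0/3$, which gives the rate $\Lambda$ up to a constant. Coding across blocks achieves these mutual informations. ∎
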